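\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Will}{\mathcal W}
\newcommand{\EL}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\Att}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tmax}{T_{\max}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\title{Sharp stability of the Clifford torus and formation of umbilic
points under the M\"obius-invariant Willmore flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Clifford torus attracts a whole $C^2$-neighborhood under
the M\"obius-invariant Willmore flow, in every $C^k$-norm and at the optimal
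rate $e^{-t}$. The $C^2$-topology is optimal: every umbilic-free torus can be
approximated in $W^{3,2}$ by tori whose flow lines develop an umbilic point
in finite time, with bounded curvature. In particular, no energy threshold
above $2\pi^2$ guarantees global existence. For umbilic-free tori of
revolution, in contrast, we prove global existence at every energy, and
convergence to a Clifford torus if the energy is at most $8\pi$.
\end{abstract}

\noindent MSC-codes: 53E40, 53C42, 35K59, 35B44, 35B35

\section{Introduction and main results}

Let $\Sigma=\R^2/(2\pi\mathbb Z)^2$. For an immersion $f:\Sigma\to\Sph^3$ with
unit normal $\nu$, let $H$ and $A^0$ be the trace and the tracefree part of the
second fundamental form, and let $\Will(f)=\int_\Sigma(1+\frac14H^2)\,d\mu_f$
be the Willmore energy. The M\"obius-invariant Willmore flow (MIWF) is
\begin{equation}\label{MIWF}
 \partial_tf=-\frac1{|A^0|^4}\,\nabla_{L^2}\Will(f)
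 =-\frac{\Delta_fH+|A^0|^2H}{2\,|A^0|^4}\;\nu .
\end{equation}
Jakob \cite{J1} showed that every smooth umbilic-free immersion $F$ starts a
unique maximal smooth umbilic-free flow line $\PP(t,F)$, $0\le t<\Tmax(F)$, and
that the flow commutes with M\"obius transformations and with stereographic
projection. Let $F_C(\theta_1,\theta_2)=2^{-1/2}(e^{i\theta_1},e^{i\theta_2})$.
A \emph{Clifford embedding} is a map $\Phi\circ F_C\circ\psi$, where $\Phi$ is a
M\"obius transformation and $\psi$ a smooth diffeomorphism of $\Sigma$. These
maps have energy $2\pi^2$, the least possible for a torus \cite{MN}.

Our starting point is Theorem 1.1 of Jakob's article \cite{J2}. Given
$\beta\in(0,1)$ and $k\in\mathbb N$, it provides a neighborhood of each Clifford
embedding in the little H\"older space $h^{2+\beta}$, depending on $k$, whose
smooth elements have global flow lines. After reparametrization these converge
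in $C^k$, at some exponential rate, to Clifford embeddings. By Theorem 1.2 of
\cite{J2}, such convergence is stable under $C^{4,\gamma}$-small perturbations
of the initial immersion.

Later work treats large data under hypotheses on the flow line itself. In
\cite{J3}, Jakob obtains a convergence criterion for Hopf tori which assumes
global existence and bounded mean curvature. He records there the open question
of bounding $|A^0|$ from below along general flow lines. He also constructs
divergent flow lines, but these consist of Hopf tori, on which $|A^0|^2\ge2$.
Ahmedou and Jakob prove uniqueness of finite-time varifold limits when $|A^0|$
stays bounded from below \cite{AJ1}, and convergence of those flow lines of Hopf
tori which are assumed to be global \cite{AJ2}. We know of no earlier flow line
that is proved to stop in finite time.

Denote by $\Att$ the set of smooth umbilic-free immersions $F:\Sigma\to\Sph^3$
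for which $\Tmax(F)=\infty$ and for which there is a Clifford embedding
$F_\infty$ with
\[
 \|\PP(t,F)-F_\infty\|_{C^k(\Sigma,\R^4)}\le C_k\,e^{-t}
 \qquad\text{for all }t\ge0\text{ and all }k\in\mathbb N .
\]
The constants may depend on $F$. No reparametrization is allowed in this
estimate. Our first theorem contains Theorems 1.1 and 1.2 of \cite{J2}.

\begin{theorem}[Full Convergence Theorem I]\label{thm1}
For every Clifford embedding $F^*$ there is $\eps>0$ such that every smooth
$F:\Sigma\to\Sph^3$ with $\|F-F^*\|_{C^2}<\eps$ belongs to $\Att$. The set $\Att$
is open among smooth maps in the $C^2$-topology. The rate $e^{-t}$ cannot be
improved.
\end{theorem}

One would like to replace $C^2$-closeness by an energy bound, such as
$\Will<8\pi$ or at least $\Will<2\pi^2+\eps$. The next theorem shows that this
is impossible, and that $|A^0|$ need not stay bounded from below.

\begin{theorem}[Singularity Theorem]\label{thm2}
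Let $F:\Sigma\to\Sph^3$ be any smooth umbilic-free immersion, and let $\eps>0$.
There is a smooth umbilic-free immersion $F_0$ with $\|F_0-F\|_{W^{3,2}}<\eps$
which has the following properties.
\begin{itemize}
\item[1)] $\Tmax(F_0)<\eps$.
\item[2)] After reparametrization, $\PP(t,F_0)$ is bounded in $W^{4,2}$ and
converges in $C^2$, as $t\nearrow\Tmax(F_0)$, to an immersion with an umbilic
point.
\end{itemize}
Both properties hold for all smooth maps $\Sigma\to\Sph^3$ in a
$C^2$-neighborhood of $F_0$.
\end{theorem}

Together, the two theorems decide which of the classical norms can replace the
$h^{2+\beta}$-norm in \cite{J2}.

\begin{corollary}\label{cor}
\begin{itemize}
\item[1)] For every $\eps>0$ there is a smooth umbilic-free embedding $F_0$ with
$\Will(F_0)<2\pi^2+\eps$ and $\Tmax(F_0)<\infty$.
\item[2)] Let $X$ be one of the spaces $W^{k,p}$ or $C^{k,\alpha}$, where
$k\in\mathbb N_0$, $1\le p\le\infty$ and $0\le\alpha\le1$. A Clifford embedding
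has an $X$-neighborhood whose smooth umbilic-free immersions all belong to
$\Att$ if and only if $X$ embeds into $W^{2,\infty}$.
\end{itemize}
\end{corollary}

Rotational symmetry excludes all finite-time singularities. By a \emph{torus of
revolution} we mean an immersion whose stereographic image is
\begin{equation}\label{rev}
 (\theta_1,\theta_2)\mapsto\big(\gamma^1(\theta_1),\,
 \gamma^2(\theta_1)\cos\theta_2,\,\gamma^2(\theta_1)\sin\theta_2\big),
\end{equation}
where $\gamma$ is a smooth closed immersed curve in the upper half-plane.

\begin{theorem}[Full Convergence Theorem II]\label{thm3}
Every umbilic-free torus of revolution $F$ satisfies $\Tmax(F)=\infty$. If
$\Will(F)\le8\pi$, then $F$ belongs to $\Att$, and so does every smooth map
$\Sigma\to\Sph^3$ sufficiently close to $F$ in $C^2$.
\end{theorem}

The proof of Theorem \ref{thm1} uses time-weighted norms of critical scaling,
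as in the work of Koch and Lamm on the classical Willmore flow \cite{KL}. Like
\cite{J2}, it relies on Weiner's description \cite{We} of the second variation
at the Clifford torus.

For Theorem \ref{thm2} we start close to the boundary of an open condition, with
a velocity pointing outwards. Mayer and Simonett \cite{MaS} use this idea to
produce self-intersections. Here the equation itself degenerates on that
boundary, so we need estimates which do not depend on $\min|A^0|$.

Theorem \ref{thm3} is modelled on the $8\pi$-theorem of Dall'Acqua, M\"uller,
Sch\"atzle and Spener \cite{DMSS} for the classical Willmore flow. We use the
hyperbolic reduction of Langer and Singer \cite{LS} and two results of M\"uller
and Spener \cite{MS}. In place of a blow-up analysis we estimate
$\int(\partial_s\kappa^{-1})^2ds$, where $\kappa$ is the hyperbolic curvature of
$\gamma$. Controlling a degenerate fourth-order equation by such integrals is an
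idea from the theory of thin films \cite{BF}.

\begin{remark}
We do not decide whether the curvature of a flow line can blow up in finite
time, not even for Hopf tori. Nor do we determine the limit behavior of tori of
revolution with energy above $8\pi$.
\end{remark}

\section{Preparations for the proofs of Theorems \ref{thm1}--\ref{thm3}}

Norms and integrals on $\Sigma$ refer to the flat metric. We write
$\|\cdot\|_{k,2}$ for the $W^{k,2}$-norm, $C^a$ for the H\"older space of order
$a\ge0$, and $J^ku=(u,Du,\dots,D^ku)$.

A \emph{gauge} is a smooth local diffeomorphism
$\Xi:\Sigma\times(-a,a)\to\Sph^3$, $(q,\xi)\mapsto\Xi(q,\xi)$. The graph of a
function $u$ is the immersion $f_u(q)=\Xi(q,u(q))$. Its metric $g_{ij}$, the
density $\rho=\sqrt{\det g}$ and the factor
$\beta=\langle\partial_\xi\Xi,\nu\rangle>0$ are smooth functions of $(q,J^1u)$.
Its second fundamental form is $\beta u_{ij}$ plus such a function. Put
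\[
 m(u)=\beta^2\rho\,|A^0|^4,\qquad
 \EL(u)=\tfrac12\beta\rho\,(\Delta_gH+|A^0|^2H).
\]
Then $\EL$ is the Euler--Lagrange operator of $u\mapsto\Will(f_u)$. Since $H$ is
affine in $D^2u$,
\begin{equation}\label{structure}
 \EL(u)=\tfrac12\beta^2\rho\,g^{ij}g^{kl}u_{ijkl}
 +a_1(q,J^2u)\cdot D^3u+a_0(q,J^2u)
\end{equation}
with smooth $a_0,a_1$. The graphs have the normal velocity prescribed by
\eqref{MIWF} exactly if
\begin{equation}\label{graph}
 m(u)\,\partial_tu+\EL(u)=0 .
\end{equation}
This equation makes sense at umbilic points too. Where $m>0$, we write it as
$\partial_tu=G(u)$. A smooth solution with $m>0$ gives the flow line
$f_{u(t)}\circ\Psi_t$, where $\Psi_t$ is the flow of the vector field
\begin{equation}\label{tangential}
 X_t^i=-\partial_tu\;g^{ij}\langle\partial_\xi\Xi,\partial_jf_u\rangle .
\end{equation}
Conversely, let $\bar u$ be smooth. By the inverse function theorem, every smooth
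$F:\Sigma\to\Sph^3$ which is $C^2$-close to $f_{\bar u}$ is a reparametrized graph:
\begin{equation}\label{repar}
 F=f_u\circ\psi,\qquad\|u-\bar u\|_{C^2}\le C\|F-f_{\bar u}\|_{C^2}.
\end{equation}

\begin{lemma}\label{cont}
Let $u$ be a smooth solution of \eqref{graph} on a bounded interval $[t_0,t_1)$.
Suppose that $(q,J^2u)$ stays in a compact subset of $\{m>0\}$ and that $J^2u$ is
uniformly H\"older continuous in $(q,t)$. Then $u$ extends smoothly beyond $t_1$.
Away from $t_0$, each derivative of $u$ is bounded in terms of these data.
\end{lemma}

\begin{proof}
By \eqref{structure}, $u$ solves a linear uniformly parabolic equation whose
coefficients and right-hand side are smooth functions of $(q,J^2u)$. Each
application of the interior Schauder estimates therefore gains two derivatives.
So $u$ is smooth up to $t_1$, and short-time existence applies.
\end{proof}

\begin{proposition}\label{C2}
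Let $\bar u$ be a smooth solution of \eqref{graph} on $[0,T]$ with $m(\bar u)>0$,
and let $S(t,s)$ be the evolution operator of $\partial_tw=G'(\bar u)w$. If $w_0$
is smooth and $d=\|w_0\|_{C^2}$ is small, then the solution $\bar u+w$ with
$w(0)=w_0$ exists on $[0,T]$, and
\begin{gather*}
 \|w(t)\|_{C^2}\le Cd,\qquad\|w(t)-S(t,0)w_0\|_{C^2}\le Cd^2
 \qquad(0\le t\le T),\\
 \|w(t)\|_{C^k}\le C_kd\qquad(T/2\le t\le T,\ k\in\mathbb N).
\end{gather*}
The smallness condition depends only on $\Xi$, $\bar u$ and $T$.
\end{proposition}

\begin{proof}
We use the standard smoothing estimates
\begin{equation}\label{smoothing}
 \|S(t,s)\phi\|_{C^b}\le C(t-s)^{-(b-a)/4}\|\phi\|_{C^a},\qquad0\le a\le b .
\end{equation}
For integer orders they follow from the Gaussian bounds for fundamental
solutions \cite[Chapter 9]{Fr}, applied to the parabolic system solved by
$J^a(S(t,s)\phi)$. The other cases follow by interpolation.

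We claim that
\begin{equation}\label{maxreg}
 \|h(s)\|_{C^{1/2}}\le s^{-5/8}\ \text{ for all }s\quad\Longrightarrow\quad
 \Big\|\int_0^tS(t,s)h(s)\,ds\Big\|_{C^{9/2}}\le Ct^{-5/8}.
\end{equation}
This is the usual splitting argument, see \cite{Lu}. The integral over $s<t/2$
is estimated directly by \eqref{smoothing}. Split the rest at $t-s=r^4$. The part
with $t-s<r^4$ has $C^{17/4}$-norm at most $Ct^{-5/8}r^{1/4}$, and the other part
has $C^{19/4}$-norm at most $Ct^{-5/8}r^{-1/4}$. The choice $r=1$ bounds the
$C^4$-norm. The choice $r=|q-q'|$ bounds the H\"older quotient of the fourth
derivatives at $q,q'$. This proves \eqref{maxreg}.

By \eqref{structure}, the remainder $Q=G(\bar u+w)-G(\bar u)-G'(\bar u)w$ has the
form $Q_0(q,t,J^2w)\cdot J^4w$, with $Q_0$ smooth and $Q_0(q,t,0)=0$. Put
\[
 \mathcal X(\tau)=\sup_{t\le\tau}
 \big(\|w(t)\|_{C^2}+t^{5/8}\|w(t)\|_{C^{9/2}}\big).
\]
As long as $\mathcal X$ is small, interpolation between $C^2$ and $C^{9/2}$ gives
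\begin{align*}
 \|Q\|_{C^0}&\le C\|w\|_{C^2}\|w\|_{C^4}\le C\mathcal X^2t^{-1/2},\\
 \|Q\|_{C^{1/2}}&\le C\big(\|w\|_{C^2}\|w\|_{C^{9/2}}
 +\|w\|_{C^{5/2}}\|w\|_{C^4}\big)\le C\mathcal X^2t^{-5/8}.
\end{align*}
Now use Duhamel's formula, \eqref{smoothing}, \eqref{maxreg} and
$\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$. They give
$\|w-S(t,0)w_0\|_{C^2}\le C\mathcal X^2$ and $\mathcal X\le Cd+C\mathcal X^2$.
Since $\mathcal X$ is continuous and $\mathcal X(0)=d$, we get $\mathcal X\le Cd$
for small $d$.

Away from $t=0$, this bound and the equation make $J^2w$ uniformly H\"older
continuous. By Lemma \ref{cont}, the solution exists on $[0,T]$ and all its
derivatives are uniformly bounded on $[T/4,T]$. The last assertion follows from
the Schauder estimates for the linear equation
$\partial_tw=\big(\int_0^1G'(\bar u+\tau w)\,d\tau\big)w$.
\end{proof}

The following estimates do not require a lower bound on $|A^0|$.

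\begin{lemma}\label{degenerate}
Fix a gauge. There are $\eps_1,c,C>0$ such that all smooth $u,\phi$ with
$\|u\|_{C^2}\le\eps_1$ satisfy
\begin{align}
 |m'(u)\phi|&\le C\sqrt{m(u)}\,|J^2\phi|,\label{da}\\
 \int_\Sigma\phi\,\EL'(u)\phi&\ge c\|\phi\|_{2,2}^2-C\|\phi\|_\infty^2,\label{db}\\
 \|u\|_{4,2}&\le C\big(1+\|\EL(u)\|_{L^2}\big).\label{dc}
\end{align}
If $m(0)>0$ almost everywhere, then for every $\lambda>0$ there are
$\eps_\lambda\in(0,\eps_1]$ and $C_\lambda$ such that
\begin{equation}\label{dd}
 \|\phi\|_\infty^2\le\lambda\|\phi\|_{2,2}^2+C_\lambda\int_\Sigma m(u)\phi^2
 \qquad\text{whenever }\|u\|_{C^2}\le\eps_\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{da} holds because $\sqrt m=\beta\sqrt\rho\,|A^0|^2$ is a smooth
function of $(q,J^2u)$. The left-hand side of \eqref{db} is the second variation
of $\Will(f_u)$, so it equals
\[
 \tfrac12\int_\Sigma\beta^2\rho\,(g^{ij}\phi_{ij})^2
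 +O\big(\|\phi\|_{2,2}\|\phi\|_{1,2}\big).
\]
The functions $\beta,\rho,g^{ij}$ are uniformly Lipschitz on $\Sigma$. Hence the
elliptic $L^2$-estimates for $g^{ij}\partial_{ij}$ and for the leading part of
\eqref{structure} hold with uniform constants. Together with interpolation they
give \eqref{db} and \eqref{dc}.

If $m(0)>0$ almost everywhere, then $(\int m(0)\phi^2)^{1/2}$ is a norm on $C^0$.
Since $W^{2,2}\subset C^0$ is compact, Ehrling's lemma gives \eqref{dd} for $u=0$,
with $\lambda/2$ in place of $\lambda$. As $|m(u)-m(0)|\le C\|u\|_{C^2}$, the
general case follows for small $\eps_\lambda$.
\end{proof}

We next construct a local solution which creates two umbilic points. For a
function $b(x,y)$, let $g=\mathrm{Id}+Db\otimes Db$ be the metric of its graph in
$\R^3$, and put
\[
 \varphi_1[b]=g_{22}b_{xx}-g_{11}b_{yy},\qquad
 \varphi_2[b]=g_{11}b_{xy}-g_{12}b_{xx}.
\]
A point of the graph is umbilic exactly if $D^2b$ is a multiple of $g$, that is,
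if $\varphi_1=\varphi_2=0$. We write $r=\sqrt{x^2+y^2}$.

\begin{lemma}\label{model}
There is a real-analytic function $B(x,y,t)$ near the origin whose graphs move
with a normal velocity $V$ satisfying $2|A^0|^4V+\Delta_gH+|A^0|^2H=0$, and which
has the following properties. The function $B_0=B(\cdot,\cdot,0)$ satisfies
$B_0=O(r^3)$ and $\partial_{xy}B_0=r^2+O(r^3)$. As $(x,y,t)\to0$,
\begin{equation}\label{fold}
 \varphi_1[B]=(2+o(1))\,x,\qquad
 \varphi_2[B]=(1+o(1))(x^2+y^2-t)+o(1)\,x^2 .
\end{equation}
In particular, near the origin there is no umbilic point for $t<0$, and $r=0$ is
the only one for $t=0$.
\end{lemma}

\begin{proof}
We have $V=B_t(1+|DB|^2)^{-1/2}$. The equation is thus an analytic quasilinear
equation of order four in the variables $(x,y,t)$, and the coefficient of
$B_{xxxx}$ is positive. By the Cauchy--Kovalevskaya theorem we may prescribe $B$
and its first three $x$-derivatives on $\{x=0\}$. We choose them so that
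\[
 B=x\big(\tfrac13y^3-ty\big)+\tfrac13x^3(1+y)+x^4\tilde B(x,y,t)
\]
with $\tilde B$ analytic. Then
\[
 B_{xx}=2x(1+y)+O(x^2),\quad B_{yy}=2xy+O(x^4),\quad
 B_{xy}=x^2+y^2-t+O(|x|^3).
\]
Moreover $B_x=o(1)$ and $B_y=O(|x|)$. All assertions follow.
\end{proof}

\begin{lemma}\label{glue}
Let $F$ be a smooth umbilic-free immersion, $p\in\Sigma$ and $\eps>0$. There is a
smooth immersion $F_*$ with $\|F_*-F\|_{3,2}<\eps$ whose only umbilic point is
$p$, and which near $p$ parametrizes the graph of $B_0$ in a conformal chart
$\sigma$ of $\Sph^3$.
\end{lemma}

\begin{proof}
Choose $\sigma$ so that it sends $F(p)$ to $0$ and the mean curvature sphere of
$F$ at $p$ to the horizontal plane. After a rotation and a dilation,
$\sigma\circ F$ parametrizes near $p$ the graph of a function $b=xy+O(r^3)$.

Let $\chi$ be a cutoff function which equals $1$ on $[0,1]$ and $0$ on
$[2,\infty)$. Let $\Theta$ be smooth and nondecreasing, equal to $0$ on
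$(-\infty,-1]$ and to $1$ on $[0,\infty)$, convex on $(-\infty,-\frac12]$, and
positive at $-\frac12$. For small $\eta>0$ put
\[
 \mu(r)=\Theta\big(\eta\log(r/\eta)\big),\qquad
 b_\eta=b+\chi(r/\eta)\,(B_0+xy-b)-(1-\mu)\,xy .
\]
Then $b_\eta=b$ for $r\ge2\eta$, $b_\eta=B_0+\mu xy$ for $r\le\eta$, and
$b_\eta=B_0$ for $r\le\eta e^{-1/\eta}$.

Since $B_0+xy-b=O(r^3)$, the second term of $b_\eta$ is $O(\eta)$ in $C^2$ and in
$W^{3,2}$. The third term is bounded in $C^2$ and supported in $\{r\le\eta\}$. Its
third derivatives are $O(\eta/r)$ and are supported in
$\{\eta e^{-1/\eta}\le r\le\eta\}$, so the integral of their squares is $O(\eta)$.
Hence $\|b_\eta-b\|_{3,2}\le C\sqrt\eta$.

For $\eta\le r\le2\eta$ we have $\varphi_2[b_\eta]=1+O(\eta)$. Let
$0<r\le\eta$. Write a dot for $r\partial_r$ and put
$\omega=x^2y^2/r^4\in[0,\frac14]$. Then
\[
 \partial_{xy}(\mu xy)=\mu+(1-2\omega)\dot\mu+\omega\ddot\mu\ge0,
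\]
because $\dot\mu\ge0$ and $\ddot\mu=\eta^2\Theta''\ge-\mu$ for small $\eta$. Also
$|\partial_{xx}b_\eta|\le C\eta$ and $|Db_\eta|\le Cr$. Therefore
$\varphi_2[b_\eta]\ge\frac12r^2-C\eta r^2>0$. Replacing $b$ by $b_\eta$ gives $F_*$.
\end{proof}

We turn to tori of revolution. By uniqueness, the flow preserves the form
\eqref{rev}. Regard $\gamma$ as a curve in the hyperbolic plane $\Hyp^2$, with
arclength $s$, length $L$, unit normal $N$ and curvature $\kappa$, and put
$E=\int\kappa^2ds$. The surface \eqref{rev} satisfies
\[
 |A^0|^2=\frac{\kappa^2}{2(\gamma^2)^2},\qquad
 d\mu=(\gamma^2)^2\,ds\,d\theta_2,\qquad\Will=\frac\pi2E;
\]
see \cite{LS,DMSS}. So it is umbilic-free exactly if $\kappa$ has no zero, and we
choose $N$ so that $\kappa>0$. A motion $\partial_t\gamma=VN$ satisfies
\begin{equation}\label{evol}
 \partial_t\,ds=-\kappa V\,ds,\qquad\partial_t\kappa=V_{ss}+(\kappa^2-1)V .
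\end{equation}
The MIWF is the gradient flow of $\Will$ for the metric
$\int|A^0|^4|\partial_tf|^2d\mu=\frac\pi2\int\kappa^4V^2ds$. Hence
$\kappa^4V=-(2\kappa_{ss}+\kappa^3-2\kappa)$. When discussing curves we rescale
time by the factor $2$. With $P=\kappa^2V$ the flow then reads
\begin{equation}\label{curveflow}
 \kappa_{ss}=\kappa-\tfrac12\kappa^3-\kappa^2P,\qquad\text{and}\qquad
 E'=-2\int P^2ds .
\end{equation}
Fenchel's inequality $\int\kappa\,ds\ge2\pi$ holds in $\Hyp^2$ and gives
\begin{equation}\label{fenchel}
 L\ge4\pi^2/E(0),\qquad\max\kappa\ge2\pi/L,\qquad\min\kappa\le E(0)/2\pi .
\end{equation}
We also use the hyperboloid model $\Hyp^2\subset\R^{2,1}$, in which
$\gamma_{ss}=\gamma+\kappa N$. Fix a point $o\in\Hyp^2$.

\begin{lemma}\label{length}
On bounded time intervals, $L$ is bounded and $\gamma$ stays in a compact set.
\end{lemma}

\begin{proof}
By \eqref{curveflow}, $\kappa_{ss}\le(1+\kappa)^2(\kappa+|P|)$. Integration by
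parts gives
\[
 \frac53\int\frac{\kappa_s^4}{(1+\kappa)^6}\,ds
 =\int\frac{\kappa_s^2\kappa_{ss}}{(1+\kappa)^5}\,ds
 \le\int\frac{\kappa_s^2(\kappa+|P|)}{(1+\kappa)^3}\,ds .
\]
Thus $\int(1+\kappa)^{-6}\kappa_s^4\,ds\le C(E+\int P^2ds)$.

Let $h=-\langle\gamma,o\rangle=\cosh\operatorname{dist}(\gamma,o)$ and
$h_N=-\langle N,o\rangle$. Then $|h_s|,|h_N|\le h$ and $h_{ss}=h+\kappa h_N$.
Choose a smooth convex function $\omega$ with $\omega(\kappa)=0$ for
$\kappa\le\frac14$ and $\omega(\kappa)=\kappa-\frac12$ for $\kappa\ge\frac34$. Put
$\mathcal F=\int h\,\omega(\kappa)\,ds$. From $\int h_{ss}\,ds=0$ we obtain
\[
 \int h\,ds\le\int\kappa h\,ds\le\frac12\int h\,ds+\mathcal F .
\]
So $L\le2\mathcal F$. Since $|h_s|\le h$ and $L$ is bounded below, also
$\max h\le C\mathcal F$. By \eqref{evol},
\[
 \mathcal F'=\int\frac P{\kappa^2}
 \Big[(h\omega')_{ss}+h\omega'(\kappa^2-1)+\omega\,(h_N-\kappa h)\Big]ds .
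\]
The bracket vanishes where $\kappa\le\frac14$. Its modulus is at most $Ch\kappa^2$
where $\kappa\ge\frac34$, and at most $Ch(1+|P|+\kappa_s^2)$ elsewhere. The set
$\{\kappa\ge\frac14\}$ has length at most $16E$. Hence
$\mathcal F'\le C(1+\int P^2ds)\,\mathcal F$. The lemma follows from
\eqref{curveflow} and Gronwall's inequality.
\end{proof}

Put $v=1/\kappa$ and $v_j=\partial_s^jv$, and define
\[
 M=\max v,\quad I=\int v_1^2\,ds,\quad Y=(1+I)^{-1/2},\quad
 \Lambda=\Big(\int(v^4v_3^2+2v^2v_1^2v_2^2)\,ds\Big)^{1/2}.
\]

\begin{lemma}\label{fisher}
Suppose that $L\le L_0$. With constants depending only on $L_0$ and $E(0)$,
\begin{gather}
 Y^{-3}+M^3+\|V\|_\infty\le C(1+\Lambda),\label{fa}\\
 I'\le-\tfrac12\Lambda^2+C(1+M^6),\qquad Y'\ge c\Lambda-C(1+M^3).\label{fb}
\end{gather}
Moreover, let $0<\eps<\min\{1,L/2\}$ and $K>0$. At each point within arclength
distance $\eps$ of the set $\{v\le K\}$,
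\begin{equation}\label{fc}
 v^3+v^2|v_1|+|V|\le C\sqrt\eps\,\Lambda+C_{\eps,K}.
\end{equation}
\end{lemma}

\begin{proof}
All integrals are taken with respect to $ds$. By \eqref{curveflow} and
\eqref{evol}, $V=V_0+V_1$ and $\partial_tv=-v^2V_{ss}-(1-v^2)V$, where
\[
 V_0=v^2v_2-2vv_1^2=\tfrac13(v^3)_{ss}-4vv_1^2,\qquad V_1=v^3-\tfrac12v .
\]
From $\int v_1^6=-5\int vv_1^4v_2$ we get $\int v_1^6\le C\Lambda^2$, and so
$I\le C\Lambda^{2/3}$. The derivatives of $v^2v_2$ and of $vv_1^2$ now have
$L^2$-norm at most $C\Lambda$. Both functions have zeros, so both are bounded by
$C\Lambda$. By \eqref{fenchel}, $M\le C/Y$. This proves \eqref{fa}.

Next,
\[
 I'=2\int v^2v_2V_{ss}+2\int(1-v^2)v_2V+\int v_1^2\,V/v .
\]
The leading term has a sign. Indeed,
\[
 (v^2v_2)_s\,(V_0)_s=v^4v_3^2-4v^2v_1^2v_2^2-2v_1^3\,(v^2v_2)_s ,
\]
and the last term integrates to $6\int v^2v_1^2v_2^2$. Hence
$2\int v^2v_2(V_0)_{ss}=-2\Lambda^2$. The other terms are
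\begin{align*}
 2\int v^2v_2(V_1)_{ss}&=\int(6v^4-v^2)v_2^2-12v^2v_1^4,\\
 2\int(1-v^2)v_2V&=\int2(v^2-v^4)v_2^2+(\tfrac43-4v^2)v_1^4+(10v^4-9v^2+1)v_1^2,\\
 \int v_1^2\,V/v&=\int-\tfrac73v_1^4+(v^2-\tfrac12)v_1^2 .
\end{align*}
We add them and use
$\int(4v^4+v^2)v_2^2=\int-(4v^4+v^2)v_1v_3+(16v^2+\frac23)v_1^4$. The result is
\[
 I'=-2\Lambda^2-\int(4v^4+v^2)v_1v_3-\frac13\int v_1^4
 +\int(10v^4-8v^2+\tfrac12)v_1^2
 \le-\Lambda^2+C(1+M^4)I .
\]
Since $I\le C\Lambda^{2/3}$, Young's inequality gives the first part of
\eqref{fb}. The second part follows from $Y'=-\frac12Y^3I'$, $YM\le C$ and
\eqref{fa}.

For \eqref{fc}, let $J$ be the arc of radius $\eps$ about the given point, and let
$\bar v=\max_Jv$. By H\"older's inequality,
$\bar v\le K+C\eps^{5/6}\Lambda^{1/3}$. It therefore suffices to bound each term of
\eqref{fc} by $C(\sqrt\eps\,\Lambda+\eps^{-2}\bar v^3+1)$. This is clear for $v^3$
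and $V_1$, and also for $v^2|v_1|\le C\bar v^{3/2}\Lambda^{1/2}$. The oscillation of
$V_0$ on $J$ is at most $C\sqrt\eps\,\Lambda$. Finally, take a bump function
$\chi\ge0$ on $J$ with $\int\chi=1$, $\chi\le C/\eps$ and $|\chi_{ss}|\le C/\eps^3$.
The second formula for $V_0$ gives
\[
 \Big|\int\chi V_0\Big|\le C\eps^{-2}\bar v^3+C\eps^{-1/3}\bar v\,\Lambda^{2/3}
 \le C\big(\eps^{-2}\bar v^3+\sqrt\eps\,\Lambda\big).\qedhere
\]
\end{proof}

The two terms $\Lambda$ and $M^3$ in \eqref{fb} have the same homogeneity in $v$,
so interpolation cannot absorb the second one. We absorb it by using the
convexity of the curve along its almost geodesic arcs.

\begin{proposition}\label{bound}
If $L$ is bounded on $[0,T)$, where $T\le\infty$, then so are $I$, $\kappa$ and
$1/\kappa$.
\end{proposition}

\begin{proof}
The oscillation of $\log\kappa$ is at most $\int\kappa|v_1|\,ds\le\sqrt{EI}$. By
\eqref{fenchel} it suffices to bound $I$. Suppose that $Y(t_n)\to0$, so that
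$t_n\to T$.

(i) For each $n$, apply to the flow a fixed isometry and a fixed
reparametrization, so that $\gamma(\cdot,t_n)$ has constant speed and passes
through $o$. Along a subsequence these curves converge, weakly in $W^{2,2}$ and in
$C^1$, to a closed regular curve $\Gamma$. Put
\[
 \delta_n=\big(Y(t_n)+\|\gamma(\cdot,t_n)-\Gamma\|_{C^0}\big)^{1/2}.
\]
For large $n$ choose $t_n'<t_n$ with $\int_{t_n'}^{t_n}(1+\Lambda)\,dt=\delta_n$. All
time integrals below are taken over $[t_n',t_n]$.

On this interval, \eqref{fa} and \eqref{fb} give $Y\le C\delta_n$. Hence
$1+\Lambda\ge c\delta_n^{-3}$ and $t_n-t_n'\le C\delta_n^4$. Integrating the second
part of \eqref{fb}, we obtain
\begin{equation}\label{lower}
 \liminf_{n\to\infty}\ \delta_n^{-1}\int M^3\,dt>0 .
\end{equation}
We shall show that this quotient tends to zero.

(ii) By \eqref{fa}, $\int\|V\|_\infty dt\le C\delta_n$. Also
$\int|\kappa V|\,ds\le C\|V\|_\infty$. So during $[t_n',t_n]$ each point moves by
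$O(\delta_n)$, and the measure $ds$ changes by $O(\delta_n)$ in total variation.
Since $E$ is bounded, $\gamma$ and $N$ converge to $\Gamma$ and its normal,
uniformly on $\Sph^1\times[t_n',t_n]$.

Consider the maximal nontrivial closed parameter intervals on which $\Gamma$ is
geodesic. They are pairwise disjoint, and none of them is the whole circle. Let
$Z_\eps$ be the complement of the interiors of the finitely many such intervals
of length at least $\eps$.

For small $\eps$ there is $K$ such that, for large $n$ and all $t\in[t_n',t_n]$,
each point of $Z_\eps$ lies within arclength distance $\eps$ of $\{v\le K\}$.
Otherwise $\kappa\to0$ uniformly on a sequence of arcs of length $2\eps$ centered
in $Z_\eps$. A limit of these arcs would be a geodesic arc of $\Gamma$ of length
$2\eps$ centered in $Z_\eps$, which is impossible. Thus \eqref{fc} gives
\begin{equation}\label{Zeps}
 \limsup_{n\to\infty}\ \delta_n^{-1}\int\sup_{Z_\eps}
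 \big(v^3+v^2|v_1|+|V|\big)\,dt\le C\sqrt\eps .
\end{equation}

(iii) Fix one of the maximal intervals $J$. Its endpoints lie in every $Z_\eps$, so
\begin{equation}\label{ends}
 \int\sup_{\partial J}\big(v^3+v^2|v_1|+|V|\big)\,dt=o(\delta_n).
\end{equation}
Measure $s$ from the first endpoint of $J$, and put $k=e^{-s}\kappa$. By
\eqref{curveflow},
\[
 -e^{5s}V=k^{-4}(e^{2s}k_s)_s+\tfrac12e^{5s}v .
\]
Integration by parts gives
\[
 -\int_Je^{5s}V\,ds\ge\frac{16}9\int_J\big((k^{-3/2})_s\big)^2ds
 -C\sup_{\partial J}\big(v^3+v^2|v_1|\big).
\]
Since $k^{-3}=e^{3s}v^3$, it follows that
\begin{equation}\label{virial}
 \sup_Jv^3\le-C_1\int_Je^{5s}V\,ds+C\sup_{\partial J}\big(v^3+v^2|v_1|\big)
\end{equation}
with a constant $C_1>0$.

On $J$, the normal of $\Gamma$ is a constant vector $N_0\in\R^{2,1}$, and
$\langle\Gamma,N_0\rangle=0$. Put $\phi=\langle\gamma,N_0\rangle$. We have
$\langle N,N_0\rangle\to1$ uniformly on $J\times[t_n',t_n]$, and there
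\[
 \partial_t\phi=V\langle N,N_0\rangle,\qquad
 \phi_{ss}=\phi+\kappa\langle N,N_0\rangle>\phi .
\]
By the choice of $\delta_n$, $\phi(\cdot,t_n)=O(\delta_n^2)$ on $J$. By
\eqref{ends}, $\phi(\cdot,t_n')=o(\delta_n)$ on $\partial J$. Since $\phi$ has no
positive interior maximum, $\phi(\cdot,t_n')\le o(\delta_n)$ on all of $J$.

Let $\mu_n$ be the measure $e^{5s}ds$ on $J$ at time $t_n$. By (ii), the measure
$e^{5s}ds$ at any time in $[t_n',t_n]$ differs from $\langle N,N_0\rangle\mu_n$ by
$o(1)$ in total variation. Therefore
\[
 -\int\!\!\int_Je^{5s}V\,ds\,dt
 =\int_J\big(\phi(\cdot,t_n')-\phi(\cdot,t_n)\big)\,d\mu_n+o(\delta_n)
 \le o(\delta_n).
\]
Now \eqref{ends} and \eqref{virial} give $\int\sup_Jv^3\,dt=o(\delta_n)$.

The circle is covered by $Z_\eps$ and finitely many such intervals $J$. So
\eqref{Zeps} yields $\limsup\delta_n^{-1}\int M^3dt\le C\sqrt\eps$ for every small
$\eps$. This contradicts \eqref{lower}.
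\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm3}}

\noindent\underline{Proof of Theorem \ref{thm1}}

\medskip\noindent
(i) By invariance we may assume that $F^*=F_C$. Use the gauge
$\Xi=\cos\xi\,F_C+\sin\xi\,\nu_C$, where
$\nu_C=2^{-1/2}(e^{i\theta_1},-e^{i\theta_2})$. On the Clifford torus we have $H=0$,
$|A^0|^2=2$ and $\Delta=2(\partial_1^2+\partial_2^2)$, and the linearization of $H$
is $\Delta+4$. Thus
\[
 G'(0)=-\LL,\qquad\LL=\tfrac18(\Delta+2)(\Delta+4).
\]
The function $e^{i(j\theta_1+l\theta_2)}$ is an eigenfunction of $\LL$ with
eigenvalue $\frac12(j^2+l^2-1)(j^2+l^2-2)$. So $\LL\ge0$, and its least positive
eigenvalue is $1$.

The kernel of $\LL$ is spanned by the functions $\langle a,\nu_C\rangle$ with
$a\in\R^4$ and $\langle\Omega F_C,\nu_C\rangle$ with $\Omega\in\mathfrak{so}(4)$.
These are the normal components of conformal vector fields, as observed in
\cite{We}. For $\zeta\in\ker\LL$, choose a conformal vector field $Z_\zeta$ with
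normal component $\zeta$, linearly in $\zeta$. Let $\Pi$ be the $L^2$-projection
onto $\ker\LL$.

If $|\zeta|$ and $\|u\|_{C^3}$ are small, the M\"obius transformation
$\exp Z_\zeta$ maps the graph of $u$ onto the graph of a function $u^\zeta$, with
$\|u^\zeta\|_{C^3}\le C(|\zeta|+\|u\|_{C^3})$. In the coordinates $(q,\xi)$, the
function $\tilde u=u^{\tau\zeta}$ solves
$\partial_\tau\tilde u=Z_\zeta^\xi(q,\tilde u)-Z_\zeta^i(q,\tilde u)\,\partial_i\tilde u$,
and $Z_\zeta^\xi(q,0)=\zeta(q)$. Hence
\begin{equation}\label{moeb}
 \|u^\zeta-u-\zeta\|_{C^2}\le C|\zeta|\big(|\zeta|+\|u\|_{C^3}\big).
\end{equation}

(ii) Fix $T$ so large that $(1-\Pi)e^{-T\LL}$ has norm at most $\frac14$ on $C^2$.
By \eqref{repar} we may assume that $F=f_{u_0}$, with $d=\|u_0\|_{C^2}$ small.
Apply Proposition \ref{C2} on $[0,2T]$ with $\bar u=0$, and put $\zeta=-\Pi u(T)$.
Then $|\zeta|+\|u(T)\|_{C^3}\le Cd$, and \eqref{moeb} gives
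\[
 \|u(T)^\zeta\|_{C^2}\le\tfrac14d+Cd^2\le\tfrac12d .
\]
The flow is M\"obius invariant, so we can repeat this step. We find
$\Tmax(F)=\infty$ and M\"obius transformations $\Phi_n$ such that
$\Phi_n\circ\PP(nT,F)$ is a reparametrized graph of $C^2$-norm at most $2^{-n}d$.
Moreover, $\Phi_{n+1}\circ\Phi_n^{-1}$ has distance $O(2^{-n}d)$ from the identity.
Thus $\Phi_n$ converges to some $\Phi$, and $\Phi\circ\Phi_n^{-1}$ also has distance
$O(2^{-n}d)$ from the identity.

The last estimate of Proposition \ref{C2} now shows that
$\Phi\circ\PP(t,F)=f_{u(t)}\circ\Psi_t$ for $t\ge T$, for a new solution $u$ with
\begin{equation}\label{rate}
 \|u(t)\|_{C^k}\le C_ke^{-\omega t}\quad\text{for all }k .
\end{equation}
Here $\omega>0$ does not depend on $k$.

(iii) If \eqref{rate} holds, then $Q=\partial_tu+\LL u$ is $O(e^{-2\omega t})$ in
every Sobolev norm. We have $\Pi u(t)=-\int_t^\infty\Pi Q$, and
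$(1-\Pi)e^{-t\LL}$ has norm $e^{-t}$ on every $W^{k,2}$. By Duhamel's formula,
\eqref{rate} holds with $\min\{2\omega,1\}$ in place of $\omega$, provided
$2\omega\ne1$. Finitely many such steps give $\omega=1$.

The vector field \eqref{tangential} is then $O(e^{-t})$ in every $C^k$. By
Gronwall's inequality, all derivatives of $\Psi_t$ are bounded and its Jacobian
stays away from zero. So $\Psi_t$ converges to a diffeomorphism, at the rate
$e^{-t}$ in every $C^k$. Hence $F\in\Att$.

If $u$ is constant in space, then $|H|=2|\tan2u|$ and $|A^0|^2=2/\cos^22u$, and
\eqref{graph} becomes $u'=-\frac14\sin4u$. Thus $\tan2u(t)=e^{-t}\tan2u(0)$, and
the rate is optimal.

(iv) Let $F\in\Att$ have limit $F_\infty$, and let $\eps$ be the radius just found
for $F_\infty$. Choose $T$ with $\|\PP(T,F)-F_\infty\|_{C^2}<\eps/2$. Divide $[0,T]$
into finitely many intervals, on each of which the flow line is a reparametrized
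graph in a single gauge. Apply \eqref{repar} and Proposition \ref{C2} on these
intervals in turn. If $\tilde F$ is smooth and sufficiently $C^2$-close to $F$,
then $\PP(T,\tilde F)$ exists and has a reparametrization within $C^2$-distance
$\eps$ of $F_\infty$. So $\tilde F\in\Att$. \qed

\bigskip\noindent\underline{Proof of Theorem \ref{thm2}}

\medskip\noindent
(i) We first construct an approximate solution. Take $F_*$, $p$ and $\sigma$ from
Lemma \ref{glue}, with $\|F_*-F\|_{3,2}<\eps/2$. Near $p$ we use $(x,y)$ as
coordinates on $\Sigma$. Choose a gauge with $\Xi(\cdot,0)=F_*$ and
\[
 \sigma\circ\Xi=(x,y,B_0(x,y)+\xi)\qquad\text{near }p .
\]
Such a gauge is obtained by patching this local formula with $F_*+\xi\nu$ in
$\R^4$ and projecting radially onto $\Sph^3$. Then $m(0)>0$ on
$\Sigma\setminus\{p\}$. By conformal invariance, $\bar u=B-B_0$ solves
\eqref{graph} near $(p,0)$.

On $\Sigma\setminus\{p\}$, the Taylor coefficients at $t=0$ of a formal solution
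with initial value $0$ are
\[
 u_1=G(0),\qquad u_2=G'(0)u_1,\qquad u_3=G'(0)u_2+G''(0)[u_1,u_1].
\]
Near $p$ they agree with $\partial_t^j\bar u(\cdot,0)$, so they extend smoothly to
$\Sigma$. With a cutoff function $\chi$ of small support which equals $1$ near
$p$, put
\[
 U=\chi\bar u+(1-\chi)\sum_{j=1}^3\frac{t^j}{j!}u_j,\qquad
 R=m(U)\,\partial_tU+\EL(U).
\]
Then $U$ is smooth for small $|t|$, $U(0)=0$ and $|R|\le C|t|^3$. On a fixed
neighborhood of $p$ we have $R=0$, and $m(U)>0$ for $t<0$ by Lemma \ref{model}.
Outside this neighborhood, $m(U)$ is bounded from below. Since
$\EL(U)=R-m(U)\partial_tU$, there is a constant $D_0$ with
\[
 \int_\Sigma\frac{\EL(U(t))^2}{m(U(t))}<D_0\qquad\text{for all small }t<0 .
\]

(ii) Let $\delta>0$ be small and $t_0\in[-\delta,0)$. Let $u_0$ be a smooth
function with
\begin{equation}\label{prepared}
 m(u_0)>0,\qquad\|u_0-U(t_0)\|_{C^2}<\delta^4,\qquad
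 \int_\Sigma\frac{\EL(u_0)^2}{m(u_0)}<D_0 .
\end{equation}
Let $u$ be the maximal smooth solution of \eqref{graph} with $u(t_0)=u_0$ and
$m(u)>0$, defined on $[t_0,t^+)$. We consider times $t\le2\delta$. All constants
will be independent of $\delta$, $t_0$ and $u_0$. Write a dot for $\partial_t$, and
put
\[
 z=u-U,\qquad D_1=\int_\Sigma m(u)\,\dot u^2,\qquad D_2=\int_\Sigma m(u)\,z^2 .
\]
Then $D_1(t_0)<D_0$ and $D_2(t_0)\le C\delta^8$.

Differentiate \eqref{graph} in time and test with $\dot u$. This gives
\[
 \tfrac12\dot D_1+\int_\Sigma\dot u\,\EL'(u)\dot u
 =-\tfrac12\int_\Sigma(m'(u)\dot u)\,\dot u^2 .
\]
While $\|u\|_{C^2}\le\eps_1$, the right-hand side is at most
$C\|\dot u\|_{2,2}\|\dot u\|_\infty D_1^{1/2}$ by \eqref{da}. So \eqref{db} gives
\begin{equation}\label{D1}
 \dot D_1+c\|\dot u\|_{2,2}^2\le C(1+D_1)\|\dot u\|_\infty^2 .
\end{equation}
The difference $z$ solves
\[
 m(u)\dot z+\Big(\int_0^1\EL'(U+\tau z)\,d\tau\Big)z=-\big(m(u)-m(U)\big)\dot U-R .
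\]
Testing with $z$ and using \eqref{da} and \eqref{db}, we find
\[
 \tfrac12\dot D_2+c\|z\|_{2,2}^2\le C\|z\|_\infty
 \big(\|z\|_\infty+\|z\|_{2,2}+\|\dot u\|_{2,2}D_2^{1/2}+\delta^3\big),
\]
and therefore
\begin{equation}\label{D2}
 \dot D_2+c\|z\|_{2,2}^2\le C\|z\|_\infty^2+C\|\dot u\|_{2,2}^2D_2+C\delta^6 .
\end{equation}

Fix $\lambda$ in \eqref{dd} so small that the supremum norms in \eqref{D1} and
\eqref{D2} can be absorbed when $D_1\le D_0+1$. As long as
\begin{equation}\label{boot}
 \|u\|_{C^2}\le\eps_\lambda\qquad\text{and}\qquad D_1\le D_0+1,
\end{equation}
we then have
\begin{equation}\label{both}
 \dot D_1+c\|\dot u\|_{2,2}^2\le C,\qquad
 \dot D_2+c\|z\|_{2,2}^2\le C\big(1+\|\dot u\|_{2,2}^2\big)D_2+C\delta^6 .
\end{equation}
The first inequality gives $D_1\le D_0+C\delta$ and
$\int\|\dot u\|_{2,2}^2\,dt\le C$. Since $\|\EL(u)\|_{L^2}^2\le CD_1$, estimate
\eqref{dc} bounds $u$ in $W^{4,2}$. Agmon's inequality
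$\|\phi\|_{C^2}^2\le C\|\phi\|_{2,2}\|\phi\|_{4,2}$ now yields
\begin{equation}\label{holder}
 \|u(t)\|_{4,2}\le C,\qquad\|u(t)-u(t')\|_{C^2}\le C|t-t'|^{1/4}.
\end{equation}
In particular $\|u\|_{C^2}\le C\delta^{1/4}$. For small $\delta$ this improves
\eqref{boot}. By continuity, \eqref{boot}--\eqref{holder} hold for all
$t\in[t_0,t^+)$ with $t\le2\delta$.

(iii) We claim that $t^+\le2\delta$. Otherwise, \eqref{both} and Gronwall's
inequality give $\int_{t_0}^{2\delta}\|z\|_{2,2}^2\,dt\le C\delta^7$. So there is
$t_1\in[\delta,2\delta]$ with $\|z(t_1)\|_{2,2}\le C\delta^3$. By Agmon's inequality
and \eqref{holder},
\[
 \|z(t_1)\|_{C^2}\le C\delta^{3/2}.
\]
Near $p$, the surface $\sigma\circ f_{u(t_1)}$ is the graph of
$b=B(\cdot,\cdot,t_1)+z(t_1)$. Thus $\varphi_j[b]=\varphi_j[B]+O(\delta^{3/2})$ for
$j=1,2$. Consider the rectangle $|x|\le\delta$, $0\le y\le2\sqrt\delta$. For small
$\delta$, formula \eqref{fold} shows that
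\[
 \pm\varphi_1[b]>0\ \text{ on }x=\pm\delta,\qquad
 \varphi_2[b]<0\ \text{ on }y=0,\qquad
 \varphi_2[b]>0\ \text{ on }y=2\sqrt\delta .
\]
By the Poincar\'e--Miranda theorem, $\varphi_1[b]$ and $\varphi_2[b]$ have a common
zero in the rectangle. This contradicts $m(u(t_1))>0$.

(iv) By \eqref{holder}, $u(t)$ converges in $C^2$ as $t\nearrow t^+$, and $J^2u$ is
uniformly H\"older continuous. If the limit had no umbilic point, Lemma
\ref{cont} would extend $u$ beyond $t^+$. So it has one. Hence the flow line of
$f_{u_0}$ has maximal time $t^+-t_0\le3\delta$ and has property 2).

The function $u_0=U(-\delta)$ satisfies \eqref{prepared} with $t_0=-\delta$, and it
tends smoothly to $0$ as $\delta\to0$. Thus $F_0=f_{U(-\delta)}$ has the required
properties for small $\delta$.

Finally, the conditions \eqref{prepared} are open in $t_0$ and in $u_0\in C^4$. So
the solution starting at $U(-\delta)$ satisfies them at a slightly later time
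$t_0$. By \eqref{repar} and Proposition \ref{C2}, so does every solution whose
smooth initial immersion is sufficiently $C^2$-close to $F_0$. \qed

\bigskip\noindent\underline{Proof of Corollary \ref{cor}}

\medskip\noindent
Embeddings form an open set in $W^{3,2}$, and $\Will$ is continuous on it. So
part 1) follows from Theorem \ref{thm2} with $F=F_C$.

If $X$ embeds into $W^{2,\infty}$, then Theorem \ref{thm1} applies, since the
$W^{2,\infty}$-norm and the $C^2$-norm are equivalent on smooth maps. The remaining
spaces are $W^{k,p}$ with $k\le1$, $W^{2,p}$ with $p<\infty$, $W^{3,p}$ with
$p\le2$, and $C^{k,\alpha}$ with $k+\alpha<2$. The space $W^{3,2}$ embeds into each
of them, so Theorem \ref{thm2} applies. \qed

\bigskip\noindent\underline{Proof of Theorem \ref{thm3}}

\medskip\noindent
(i) Suppose that the maximal time $T$ is finite. By Lemma \ref{length} and
Proposition \ref{bound}, the profile curves stay in a compact set, and $L$, $I$,
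$\kappa$ and $1/\kappa$ are bounded. So their constant-speed parametrizations are
bounded in $W^{3,2}(\Sph^1)\subset C^{5/2}(\Sph^1)$. By \eqref{fa} and \eqref{fb},
$\int_0^T\|V\|_\infty^2\,dt<\infty$. Hence these parametrizations converge in $C^2$
as $t\nearrow T$.

Take $t_1$ close to $T$, and use the gauge given by the hyperbolic normal
geodesics of $\gamma(\cdot,t_1)$. Its width can be chosen independently of $t_1$,
because $\kappa$ is bounded. For $t\in[t_1,T)$ the tori are graphs of functions
$u(t)$, which are bounded in $C^{5/2}$ and satisfy
$|\partial_tu|\le C\|V\|_\infty$. By interpolation, $J^2u$ is uniformly H\"older
continuous in space and time. Also $m(u)$ is bounded from below. Lemma
\ref{cont} extends the flow beyond $T$, a contradiction.

(ii) Let $\Will(F)\le8\pi$, that is, $E(0)\le16$. We use two known facts about
smooth closed immersed curves in $\Hyp^2$.
\begin{itemize}
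\item[a)] For every $\delta>0$ there is $c_\delta>0$ such that $E\le16-\delta$
implies $E\ge c_\delta L$; see \cite[Theorem 1.1]{MS}.
\item[b)] If $2\kappa_{ss}+\kappa^3-2\kappa=0$ and $E\le16$, then the curve is a
once-covered circle of curvature $\sqrt2$, and \eqref{rev} is a Clifford torus;
see \cite{MS} and \cite[Proposition 2.4]{DMSS}.
\end{itemize}
Either the flow line is stationary, or $E(t)\le E(1)<16$ for $t\ge1$. By a), $L$
is bounded on $[0,\infty)$ in both cases. By Proposition \ref{bound}, so is
$\kappa$.

By \eqref{curveflow} there are times $t_n\to\infty$ with $\int P^2ds\to0$, and at
these times $\kappa$ is bounded in $W^{2,2}$. After isometries and
reparametrizations, a subsequence of the curves $\gamma(\cdot,t_n)$ converges in
$C^2$ to a closed curve with $2\kappa_{ss}+\kappa^3-2\kappa=0$ and $E\le16$. This
curve is smooth, and by b) it generates a Clifford embedding.

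Isometries of $\Hyp^2$ act on tori of revolution as M\"obius transformations of
$\Sph^3$. By Theorem \ref{thm1}, a reparametrized M\"obius image of some immersion
on the flow line belongs to $\Att$. Hence $F\in\Att$. The last assertion follows
from the openness of $\Att$. \qed

\end{document}
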